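\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{Second order asymptotics and Tracy--Widom fluctuations for flows in high-density oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study the maximal number of edge-disjoint open paths across a square in oriented bond percolation on $\Z^2$, when edges are closed with a small probability $q$. Aldous and Lenderman conjectured that the fraction of flow lost is asymptotic to $\sqrt{2q}$. Zhang proved this, and asked for the next term and for the contribution of non-monotone cuts. We show that the loss is $\sqrt{2q}+O(q^{3/2})$, so that the term of order $q$ vanishes, and that non-monotone cuts contribute exactly at order $q^2$. In a square of side $n$ with $n^{-2}\ll q\ll n^{-1/2}$ we prove that the flow has GUE Tracy--Widom fluctuations. The expansion and the limit law also hold for Bernoulli first passage percolation, in every direction away from the axes.
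\end{abstract}

\section{Introduction and main results}\label{sectIntro}
In oriented bond percolation on $\Z^2$ the edges point upwards or to the right, and each edge is independently open with probability $p=1-q$. Let $V_n$ be the maximal number of edge-disjoint open oriented paths that enter $\{1,\dots,n\}^2$ by an edge through its left or bottom side and leave by an edge through its right or top side. The flow constant is
\begin{equation}
v(p)=\lim_{n\to\infty}\frac{\E V_n}{2n}.
\end{equation}
Clearly $v(1)=1$. We are interested in small $q$.

By duality, $V_n$ is a passage time. Mark the edges of $\Z^2$ independently with probability $q$. The steps $(1,0)$ and $(0,1)$ of a nearest-neighbor walk are called \emph{forward}, and the other two \emph{backward}. The \emph{score} of a walk is the number of its forward steps along marked edges minus the number of its backward steps. For $x\in\Z_{\geq0}^2$ let
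\begin{itemize}
\item $U(x)$ be the maximal score of a walk from $0$ to $x$,
\item $U^\square(x)$ be the maximum over walks in the rectangle $[0,x]$,
\item $M(x)$ be the maximum over \emph{monotone} walks, those without backward steps.
\end{itemize}
If the marked edges are the duals of the closed ones, then the max-flow min-cut theorem gives, after a reflection,
\begin{equation}\label{eqDuality}
V_n=2n-U^\square(n,n),
\end{equation}
see Proposition~2.3 of~\cite{Zha26}. (The square there has side $n+2$ and two extra corner edges. This changes $U^\square$ and $M$ by the same amount, which is at most $2$.) The variable $M$ is Bernoulli last passage percolation (LPP) on edges, and $U^\square-M$ is the gain from non-monotone cuts.

The same marks define Bernoulli first passage percolation: $T(x)$ is the minimal number of unmarked edges on a walk from $0$ to $x$. Write $|x|=|x_1|+|x_2|$. A walk from $0$ to $x$ with $b$ backward steps has $|x|+2b$ steps, and therefore
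\begin{equation}\label{eqSandwich}
M(x)\leq |x|-T(x)\leq U(x),\qquad M(x)\leq U^\square(x)\leq U(x).
\end{equation}

For small $q$ the marks resemble a Poisson process of intensity $2q$. By analogy with Hammersley's process, Aldous and Lenderman~\cite{AL04} conjectured that $1-v(1-q)\sim\sqrt{2q}$. This was recently proved by Zhang~\cite{Zha26}, who also showed that the gain from non-monotone cuts is $o(\sqrt q)$ per unit length. The first order behavior of the time constant of $T$ was obtained earlier, in all dimensions, by Basdevant, Gou\'er\'e and Th\'eret~\cite{BGT21}.

The next order depends on the lattice. For instance, the solvable models with geometric weights~\cite{Joh00} and with strictly increasing chains of sites~\cite{Sep97}, both taken at density $2q$, give $\sqrt{2q}+2q$ and $\sqrt{2q}-2q$ up to $O(q^{3/2})$. No exact solution is known for $M$, $U$ or $T$. In Section~6.3 of~\cite{Zha26}, Zhang asks for the coefficient $c_2$ in
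\[
1-v(1-q)=\sqrt{2q}+c_2q+o(q).
\]
On the basis of simulations Zhang also predicts that the gain from non-monotone cuts is of order $q^2$, lists both the upper and the lower bound as open, and raises the question of fluctuations. We solve the first two problems, and we determine the fluctuations when $q$ tends to $0$ in a polynomial range.

\subsubsection*{Main results}
Let $\xi_{\rm GUE}$ be a random variable with the GUE Tracy--Widom distribution.

\begin{thm}\label{ThmFlow}
There are constants $c,C,q_0>0$ such that for $0<q\leq q_0$
\begin{equation}
\big|1-v(1-q)-\sqrt{2q}\big|\leq Cq^{3/2}
\end{equation}
and
\begin{equation}
cq^2\leq\lim_{n\to\infty}\frac{\E\big[U^\square(n,n)-M(n,n)\big]}{2n}\leq Cq^2 .
\end{equation}
Moreover, if $n\to\infty$ with $qn^2\to\infty$ and $q^2n\to0$, then
\begin{equation}
\frac{2n(1-\sqrt{2q})-V_n}{(n\sqrt{2q})^{1/3}}\Rightarrow\xi_{\rm GUE}.
\end{equation}
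\end{thm}

We prove the corresponding statements in every direction away from the axes. For $0<\delta<1/2$ set
\begin{equation}
\cC_\delta=\{x\in\R^2:\min(x_1,x_2)\geq\delta|x|\},\quad \e=\sqrt{2q},\quad g(x)=2\e\sqrt{(x_1)_+(x_2)_+}\,.
\end{equation}
For $X\in\{M,U,T\}$ and $\xi$ in the open quadrant, the time constant $\mu_X(\xi)=\lim_{n}n^{-1}\E X(\lfloor n\xi\rfloor)$ exists by super- or subadditivity. The function $\mu_M$ is concave and homogeneous, and $\E M\leq\mu_M$.

\begin{thm}\label{ThmGeneral}
Fix $\delta$. There are $c,C,q_0>0$ such that for $0<q\leq q_0$ and $\xi\in\cC_\delta$ with $|\xi|=1$,
\begin{equation}\label{eqMain1}
|\mu_M(\xi)-g(\xi)|\leq Cq^{3/2}
\end{equation}
and
\begin{equation}\label{eqMain2}
cq^2\leq\mu_U(\xi)-\mu_M(\xi)\leq Cq^2 .
\end{equation}
In particular $\mu_T(\xi)=1-2\sqrt{2q\,\xi_1\xi_2}+O(q^{3/2})$. If $x\in\cC_\delta\cap\Z^2$ and $q$ vary so that $q|x|^2\to\infty$ and $q^2|x|\to0$, then
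\begin{equation}\label{eqMain3}
\frac{X-g(x)}{(g(x)/2)^{1/3}}\Rightarrow\xi_{\rm GUE}
\end{equation}
for each of $X=M(x)$, $U^\square(x)$, $U(x)$ and $|x|-T(x)$.
\end{thm}

The vanishing of $c_2$ comes from a cancellation. Two horizontal edges at the same height can be used by one monotone walk, while two vertical edges at the same height cannot, and the same holds for columns with the roles exchanged. The order $q^2$ has a different origin. A backward step is useful only if four marked edges lie in a very narrow strip. This costs a factor $\e^3$ per mark, and an optimal walk collects of order $\e$ marks per unit length. We do not determine the coefficient of $q^{3/2}$, and the fluctuations at fixed $q$ remain open.

\subsubsection*{Method and outline}
We compare $M$ with an LPP model that has weights on the vertices, edges and faces of $\Z^2$. This model is solvable by a result of Baik and Rains~\cite{BR01}. Weight is moved gradually from the edges to the vertices and faces. In Russo's formula the three kinds of cells then appear with signs $+,-,+$, so the derivative is essentially the Euler characteristic of the region swept out by the optimal walks. Each of the three terms is of order $|x|/\e$, but their alternating sum is $O(\e|x|)$, see Lemmas~\ref{LemQ} and~\ref{LemEuler}.

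Both this bound and the upper bound on $U-M$ require control of optimal walks in models that are not solvable. We cut such a walk into regular pieces of varying size (Lemma~\ref{LemLeaves}) and modify the environment near one piece (Lemma~\ref{LemSurgery}). The dyadic control of directions is familiar from bounds on transversal fluctuations, as in~\cite{BSS14}. Local modifications along geodesics go back to van den Berg and Kesten~\cite{BK93}. The passage from finite boxes to time constants uses concentration, in the spirit of Alexander~\cite{Ale97}.

Section~\ref{sectLPP} introduces the interpolating models and gives the asymptotic results that we need. In Section~\ref{sectPrelim} we state four preliminary results, and in Section~\ref{sectMainProof} we deduce the theorems from them. Their proofs are in Section~\ref{sectAux}.

From now on $\delta$ is fixed and $q$ is smaller than a constant depending only on $\delta$. The constants $c,C>0$ depend only on $\delta$ and may change from line to line. Inequalities between points are coordinatewise.

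\section{Some results on last passage percolation}\label{sectLPP}
We first define the models, then treat the solvable one, and finally collect some estimates on Poisson points.

\subsection{Weights on vertices, edges and faces}
A \emph{cell} is a rectangle $\sigma=[\sigma^-,\sigma^+]$ with $\sigma^-\in\Z^2$ and $\sigma^+-\sigma^-\in\{0,1\}^2$. It is a vertex, an edge or a face, of dimension $0$, $1$ or $2$. Cells carry independent weights $\omega_\sigma\in\Z_{\geq0}$, and $\sigma$ is \emph{occupied} if $\omega_\sigma\geq1$. Define $r>0$ by
\begin{equation}
q=r+\frac r{1+r},\qquad\text{so that}\quad r=\frac q2+O(q^2).
\end{equation}
We use the following models.
\begin{itemize}
\item \emph{Model $\mathsf F$} is the model of the introduction. Edge weights are Bernoulli$(q)$, all other weights vanish, and walks make nearest-neighbor steps.
\item In \emph{model $\mathsf D(s,t)$}, with $s,t\in[0,r]$, edge weights are Bernoulli$(q-s)$, face weights are Bernoulli$(s)$, and vertex weights satisfy $\Pb(\omega_\sigma\geq k)=st^{k-1}$ for $k\geq1$. Walks make the steps $(1,0)$, $(0,1)$, $(1,1)$, all called forward.
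\end{itemize}
A walk \emph{collects} the cell $[y,y']$ at each forward step $y\to y'$, and it collects the vertices that it visits after its start. Its \emph{weight} is the total weight collected. Its \emph{score} is its weight minus its number $b$ of backward steps. If its displacement is $d$, its \emph{length} is $d_1+d_2+2b$.

A \emph{geodesic} is a self-avoiding walk from $0$ to $x$ of maximal score. Loops have score at most $0$, so a geodesic is optimal among all walks. Scores are additive, so every part of a geodesic is optimal between its endpoints. In model $\mathsf D(s,t)$, let $L_{s,t}(x)$ be the score of a geodesic plus the weight of the vertex $0$. Then $L_{0,0}(x)=M(x)$.

In all models,
\begin{equation}\label{eqLength}
\Pb(\text{some geodesic is longer than }2|x|)\leq e^{-|x|}.
\end{equation}
Only model $\mathsf F$ needs an argument. A geodesic of length $l>2|x|$ has at least $l/4$ backward steps and non-negative score, so it contains at least $l/4$ marked edges. The probability is thus at most $\sum_{l>2|x|}4^l2^lq^{l/4}$.

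\subsection{The solvable case}
\begin{prop}\label{PropSolvable}
Let $q\to0$ and $x\in\cC_\delta\cap\Z^2$ with $N:=g(x)/2\to\infty$. There are numbers $\nu=2N+O(qN+1)$ such that $(L_{r,r}(x)-\nu)/N^{1/3}\Rightarrow\xi_{\rm GUE}$.
\end{prop}
\begin{proof}
Index the cells of $[0,x]$ by $\sigma^-+\sigma^+\in\{0,\dots,2x_1\}\times\{0,\dots,2x_2\}$. A family of cells lies on one walk if and only if the indices can be ordered so that each coordinate increases weakly and repeats no odd value. In model $\mathsf D(r,r)$ the even-even cells have geometric weights with parameter $r$, and the cells of mixed parity have Bernoulli$(r/(1+r))$ weights. The weight of an odd-odd cell is the indicator that a geometric variable with parameter $r$ is non-zero. This is the increasing subsequence problem with weak and strict rows and columns of Section~7 of~\cite{BR01}. As shown there, $L_{r,r}(x)$ is distributed as the first row under the Schur measure whose two specializations have generating functions
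\[
H_i(z)=\frac{(1+az)^{x_i}}{(1-az)^{x_i+1}},\qquad a=\sqrt r,\quad i=1,2.
\]
Let $\Phi(z)=H_1(z)/H_2(1/z)$ for $a<|z|<1/a$. By~\cite{BO00,Oko01},
\begin{equation}\label{eqFredholm}
\Pb(L_{r,r}(x)\leq k)=\det(I-K)_{\ell^2(\{k,k+1,\dots\})},\quad K(i,j)=\sum_{l\geq1}J(i+l)\tilde J(j+l),
\end{equation}
where $J(m)$ is the coefficient of $z^m$ in $\Phi$ and $\tilde J(m)$ is that of $z^{-m}$ in $1/\Phi$.

The function $S(\zeta)=\log\Phi(\sqrt{x_2/x_1}\,e^\zeta)$ is analytic and $2\pi i$-periodic on $|{\rm Re}\,\zeta|\leq2$, and real on the real axis. In this strip
\[
S(\zeta)=2N\big(\sinh\zeta+O(q+|x|^{-1})\big).
\]
Hence there is a real $\zeta_0=O(q+|x|^{-1})$ with $S''(\zeta_0)=0$, and $\nu:=S'(\zeta_0)=2N+O(qN+1)$. By Cauchy's estimates,
\[
f(\zeta):=S(\zeta_0+\zeta)-S(\zeta_0)-\nu\zeta=2N(\sinh\zeta-\zeta)+o(N)|\zeta|^3
\]
uniformly for $|{\rm Re}\,\zeta|\leq1$ and $|{\rm Im}\,\zeta|\leq\pi$. The function $-f(-\zeta)$ has the same expansion. Up to a conjugation of $K$, we may replace $J(m)$ and $\tilde J(m)$ in \eqref{eqFredholm} by
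\[
A_\pm(m)=\frac1{2\pi i}\int e^{\pm f(\pm\zeta)-(m-\nu)\zeta}\,d\zeta,
\]
integrated along $\zeta=N^{-1/3}+|\theta|/10+i\theta$, $|\theta|\leq\pi$. Since $\sinh(|\theta|/10)\cos\theta-|\theta|/10\leq-c|\theta|^3$, we have ${\rm Re}(\pm f(\pm\zeta))\leq C-cN|\theta|^3$ on this contour.

Write $m=\nu+uN^{1/3}$ and rescale $\zeta$ by $N^{-1/3}$. Dominated convergence gives $N^{1/3}A_\pm(m)\to{\rm Ai}(u)$, together with a bound $C(u_0)e^{-u}$ for $u\geq u_0$. So the two rescaled Hankel factors of $K$ converge in Hilbert--Schmidt norm, and \eqref{eqFredholm} converges to the Fredholm determinant of the Airy kernel.
\end{proof}

\subsection{Poisson points and some standard estimates}\label{sectPoisson}
For each cell $\sigma$ take an independent Poisson process on $\sigma^-+[0,1)^2$ of intensity $-\log\Pb(\omega_\sigma=0)$, coupled so that it is non-empty exactly when $\sigma$ is occupied. Choose one of its points as the \emph{representative} of $\sigma$. In each of our models the union $\Pi$ of these processes is a homogeneous Poisson process of intensity $\e^2(1+O(\e^2))$. A \emph{chain} is a sequence of points that increases in both coordinates.

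We use three known results.
\begin{itemize}
\item[(P)] Let $\rho\geq1$. If a rectangle contains on average $\lambda^2\leq C\rho^2$ points of $\Pi$, then its longest chain has $2\lambda+O(\rho^{2/3})$ points, with probability at least $1-Ce^{-c\rho^{1/3}}$. This follows from the asymptotics of the mean~\cite{BDJ99} and the concentration bound of~\cite{Tal95}.
\item[(C)] If $F$ is a convex $\lambda$-Lipschitz function of independent $\{0,1\}$-valued variables, then $\Pb(F\geq\E F+u)\leq Ce^{-cu^2/\lambda^2}$ for $u\geq0$~\cite{Tal95}.
\item[(A)] Suppose that each site of $\Z^2$ is bad with probability at most $\pi$, with a bounded range of dependence. The maximal number of bad sites in a connected set of at most $m$ sites containing $0$ has mean at most $Cm\sqrt\pi$. The independent case is in~\cite{Mar02}. The general case follows by splitting the sites into boundedly many independent families.
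\end{itemize}

For $0<\eta\leq1$, call two points $y,y'$ \emph{$\eta$-close} if $\min_i|y_i-y_i'|\leq\eta/\e$.

\begin{lem}\label{LemClose}
Let $z\in\R^2$, $D>0$ and $\rho=\e D$. With probability at least $1-e^{-\eta^{1/3}\rho}$, every sequence $y^1,\dots,y^k$ of distinct points of $\Pi$ with $|y^1-z|+\sum_i|y^{i+1}-y^i|\leq100D$ has at most $C(\eta^{1/3}\rho+1)$ consecutive pairs that are $\eta$-close.
\end{lem}
\begin{proof}
Among $2m$ close consecutive pairs, $m$ are disjoint. Keep only their points. The intensity of $\Pi$ is at most $2\e^2$. So, for any $\theta>0$, the expected number of sequences of $m$ close pairs that obey the length constraint is at most
\[
e^{100\theta D}\Big(2\e^2\frac4{\theta^2}\cdot2\e^2\frac{8\eta}{\e\theta}\Big)^m .
\]
Take $\theta=8\e\eta^{1/3}$, which makes the bracket equal to $1/4$, and $m=\lceil801\eta^{1/3}\rho\rceil$.
\end{proof}

\section{Proof of the main theorems}

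\subsection{Preliminary results}\label{sectPrelim}
The first result says that in most boxes all short walks behave as in Hammersley's model. Fix $\beta=1/40$ and $\alpha=\beta/4$. For $z\in\R^2$ and $D>0$ put
\[
B(z,D)=z+[-10D,10D]^2,\qquad\rho=\e D,\qquad w=\rho^{-\beta}/\e .
\]
We only consider $1\leq\rho\leq\e^{-20}$, so that
\begin{equation}\label{eqScales}
\e\leq\rho^{-2\beta},\qquad w\geq\rho^\beta .
\end{equation}
A \emph{gap} of a walk is its part between two consecutively collected occupied cells $\sigma$ and $\tau$. The gap is \emph{wide} at scale $D$ if $\tau^--\sigma^+\geq(w,w)$, and its \emph{rectangle} is then $[\sigma^+,\tau^-]$. A \emph{short walk} is a self-avoiding walk in $B(z,D)$ of length at most $2D$.

Let $C_1$ be a large absolute constant. The \emph{defect} $\Delta(z,D)$ is the smallest $\Delta\geq0$ with the following properties.
\begin{itemize}
\item[(D1)] Every short walk has weight at most $C_1\rho+\Delta$. The total weight of the cells in $B(z,D)$ is at most $\rho^3+\Delta$.
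\item[(D2)] Every short walk with at most $2C_1\rho$ backward steps, displacement $d$ and $k$ wide gaps has weight at most $\min\{g(d),k\}+\rho^{1-\alpha}+\Delta$.
\item[(D3)] Any two lattice points $y\leq y'$ of $B(z,D)$ are joined by a monotone walk of weight at least $g(y'-y)-\rho^{1-\alpha}-\Delta$.
\end{itemize}
The defect depends only on the weights in $B(z,D)$. Changing one edge changes the weight of a self-avoiding walk, and the number of its wide gaps, by at most $1$ each. It therefore changes the defect by at most $2$.

\begin{prop}\label{PropDefect}
There are absolute constants $C_1,C_2$ such that in all models, for $C_2\leq\rho\leq\e^{-20}$,
\[
\Pb(\Delta(z,D)>0)\leq e^{-\rho^\alpha}.
\]
\end{prop}

In the next three results $x\in\cC_\delta\cap\Z^2$, and $\rho_*\geq C_2$ is a large constant depending only on $\delta$.

\begin{prop}\label{PropCompare}
If $\rho_*\leq\e|x|\leq\e^{-20}$, there is a coupling in which
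\[
\E|M(x)-L_{r,r}(x)|\leq Cq^{3/2}|x|.
\]
\end{prop}

\begin{prop}\label{PropUpper}
If $\rho_*\leq\e|x|\leq\e^{-20}$, then $\E[U(x)-M(x)]\leq Cq^2|x|+C$.
\end{prop}

\begin{prop}\label{PropLower}
If $\e|x|\geq\rho_*$, then $\E[U^\square(x)-M(x)]\geq cq^2|x|$.
\end{prop}

\subsection{Proof of Theorems~\ref{ThmFlow} and~\ref{ThmGeneral}}\label{sectMainProof}
We begin with \eqref{eqMain3}. Under its assumptions $q\to0$, $N=g(x)/2\to\infty$, $\e|x|=o(\e^{-3})$ and $q^{3/2}|x|=o(N^{1/3})$. Propositions~\ref{PropSolvable} and~\ref{PropCompare} give the claim for $M$. Proposition~\ref{PropUpper} and \eqref{eqSandwich} extend it to the other three variables.

For the time constants set $h=\lceil\e^{-16}\rceil$. We claim that
\begin{equation}\label{eqMean}
|\E M(d)-g(d)|\leq Cq^{3/2}h\qquad\text{for }d\in\cC_{\delta/2}\cap\Z^2,\ h/2\leq|d|\leq h .
\end{equation}
Indeed, Propositions~\ref{PropSolvable} and~\ref{PropCompare}, applied with $\delta/2$, show that $|M(d)-g(d)|\leq Cq^{3/2}h$ with probability at least $1/2$. The Efron--Stein inequality gives ${\rm Var}\,M(d)\leq h$, since only the edges of one fixed geodesic can lower $M(d)$ when resampled. As $\sqrt h\leq q^{3/2}h$, we obtain \eqref{eqMean}.

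The next lemma passes from scale $h$ to infinity. Let
\[
\ell_\xi(d)=\e\big(d_1\sqrt{\xi_2/\xi_1}+d_2\sqrt{\xi_1/\xi_2}\big)
\]
be the linear function tangent to $g$ at $\xi$. It satisfies $\ell_\xi\geq g$ on the quadrant.

\begin{lem}\label{LemFinite}
Let $X\in\{M,U\}$, $\kappa\geq0$, and $\xi\in\cC_\delta$ with $|\xi|=1$. Let $\ell$ be a linear function whose coefficients are within $\e^{3/2}$ of those of $\ell_\xi$. If $\E X(d)\leq\ell(d)+\kappa h$ for all $d$ as in \eqref{eqMean}, then $\mu_X(\xi)\leq\ell(\xi)+2\kappa+Cq^2$.
\end{lem}
\begin{proof}
We work in model $\mathsf F$, and consider only monotone walks if $X=M$. Put $\rho=\e h$. The coefficients of $\ell$ lie in $[0,1/2]$, and
\begin{equation}\label{eqOffCone}
\ell(d)\geq g(d)+c\e|d|\qquad\text{for }d\in\R_{\geq0}^2\setminus\cC_{\delta/2}.
\end{equation}
Call $z\in h\Z^2$ good if every self-avoiding walk of $h$ steps in $B(z,h)$ satisfies
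\begin{equation}\label{eqGood}
\text{score}\leq\ell(d)+\kappa h+h^{3/4},
\end{equation}
where $d$ is its displacement.

For fixed endpoints, the maximal score of these walks is a convex $\sqrt h$-Lipschitz function of the weights. By (C) and a union bound, \eqref{eqGood} holds for all $d$ as in \eqref{eqMean}, except with probability $Ch^4e^{-c\sqrt h}$.

For the other walks, \eqref{eqGood} holds whenever $\Delta(z,h)=0$. To see this, let $b$ be the number of backward steps and $d_+$ the coordinatewise positive part of $d$. Then $\ell(d)\geq\ell(d_+)-b/2$. If $b>2C_1\rho$, the score is at most $-b/2\leq\ell(d)$ by (D1). Otherwise $d_1+d_2=h-2b\geq h/2$, so $d_+\notin\cC_{\delta/2}$. By (D2) and \eqref{eqOffCone}, the score is then at most $g(d_+)+\rho^{1-\alpha}-b\leq\ell(d)$. By Proposition~\ref{PropDefect}, a site is therefore bad with probability at most $\pi=e^{-h^c}$.

Now cut a geodesic to $\lfloor n\xi\rfloor$ into pieces of $h$ steps and a remainder. By \eqref{eqLength} we may assume that there are at most $2n/h$ pieces. Assign each piece to the site of $h\Z^2$ nearest to its start. A site receives at most $Ch^2$ pieces, and the score of any piece is at most $\ell(d)+2h$. By (A), the expected number of bad sites that receive a piece is at most $C(n/h)\sqrt\pi$. Letting $n\to\infty$ gives
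\[
\mu_X(\xi)\leq\ell(\xi)+2\kappa+2h^{-1/4}+Ch^2\sqrt\pi .
\]
The last two terms are $O(q^2)$.
\end{proof}

Apply the lemma with $X=M$, $\ell=\ell_\xi$ and $\kappa=Cq^{3/2}$. This gives the upper bound in \eqref{eqMain1}. The lower bound follows from $h\mu_M(\xi)\geq\E M(\lfloor h\xi\rfloor)$ and \eqref{eqMean}.

Next let $\ell$ be a linear function with $\ell\geq\mu_M$ and $\ell(\xi)=\mu_M(\xi)$. Using \eqref{eqMain1} with $\delta/2$ at the points $\xi$, $\xi\pm(\e,0)$ and $\xi\pm(0,\e)$, we find that the coefficients of $\ell-\ell_\xi$ are $O(\e^2)$. For $d$ as in \eqref{eqMean}, Proposition~\ref{PropUpper} gives
\[
\E U(d)\leq\E M(d)+Cq^2h\leq\ell(d)+Cq^2h .
\]
So Lemma~\ref{LemFinite} yields the upper bound in \eqref{eqMain2}. The lower bound follows from Proposition~\ref{PropLower}, and the statement about $\mu_T$ follows from \eqref{eqSandwich}. This proves Theorem~\ref{ThmGeneral}.

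For Theorem~\ref{ThmFlow}, take $\xi=(1/2,1/2)$, so that $g(\xi)=\sqrt{2q}$. By \eqref{eqDuality}, \eqref{eqSandwich} and Proposition~\ref{PropLower},
\[
\mu_M(\xi)+cq^2\leq1-v(1-q)\leq\mu_U(\xi).
\]
All three claims now follow from Theorem~\ref{ThmGeneral}.\qed

\subsection{Proofs of the preliminary results}\label{sectAux}
We will use that, for $|y|,|y'|\leq CD$,
\begin{equation}\label{eqHolder}
|g(y)-g(y')|\leq C\e\sqrt{D|y-y'|}.
\end{equation}
If $|y-y'|\leq C\rho$, the right side is at most $C\rho\sqrt\e\leq C\rho^{1-\beta}$ by \eqref{eqScales}.

\subsubsection{Proof of Proposition~\ref{PropDefect}}
Since $\E[e^{\omega_\sigma}\one_{\omega_\sigma\geq1}]\leq Cq$, we have for $0<\theta\leq1$
\[
\E\sum_{k\geq0}\ \sum_{\sigma_1,\dots,\sigma_k}\ \prod_{i=1}^k e^{\omega_{\sigma_i}-\theta|\sigma_i^--\sigma_{i-1}^-|}\one_{\omega_{\sigma_i}\geq1}\leq\sum_{k\geq0}(Cq\theta^{-2})^k .
\]
Here the cells are distinct and $\sigma_0^-=z$. If $\theta$ is a large multiple of $\e$, the right side is at most $2$. By Markov's inequality, the probability that some short walk has weight more than $22\theta D+\sqrt\rho$ is then at most $2e^{-\sqrt\rho}$. This fixes $C_1$. The total weight $W$ of the box satisfies $\E e^W\leq e^{C\rho^2}$. Hence (D1) holds with $\Delta=0$, except with probability $Ce^{-\sqrt\rho}$.

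We exclude three more events, of total probability at most $Ce^{-c\rho^{1/3}}$, outside which the following statements hold.
\begin{itemize}
\item[(i)] The cells with $\omega_\sigma\geq2$ contribute at most $C\rho^{1-\beta}$ to any short walk. This is the computation above with $q^2$ in place of $q$ and with $\theta$ a large multiple of $q$. It gives the bound $C\e\rho+\sqrt\rho$.
\item[(ii)] The conclusion of Lemma~\ref{LemClose} holds with $\eta=2\rho^{-\beta}$, for which $\eta/\e=2w$.
\item[(iii)] The longest chain in any rectangle $[y,y']\subset B(z,2D)$ has $g(y'-y)+O(\rho^{1-\beta})$ points. For this, apply (P) to the $O(\rho^4)$ rectangles with corners on a grid of mesh $1/\e$, and use monotonicity and \eqref{eqHolder}.
\end{itemize}

To prove (D3), take a longest chain in $[y+(1,1),y'-(2,2)]$. Delete each point that is close to its predecessor. By (ii) and (iii), at least $g(y'-y)-C\rho^{1-\beta/3}$ points remain. They differ by more than $2w\geq3$ in both coordinates, so one monotone walk from $y$ to $y'$ collects all their cells.

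To prove (D2), consider a short walk from $y$ to $y+d$ with $b\leq2C_1\rho$ backward steps. If a gap is not wide, then either the representatives at its ends are close, or it contains more than $w$ backward steps. By (ii) and \eqref{eqScales} there are at most $C\rho^{1-\beta/3}$ such gaps. Together with (i), this shows that the weight is at most $k+C\rho^{1-\beta/3}$, where $k$ is the number of wide gaps.

It remains to bound $k$. Discard a wide gap from $\sigma$ to $\tau$ if, in some coordinate, $\tau^-$ does not exceed the running maximum of the walk at the start of the gap. Such a gap contains at least $w$ forward steps that do not raise the running maximum of their coordinate. The whole walk has at most $b$ such steps, so at most $b/w$ gaps are discarded. For the remaining wide gaps, the representatives of the cells $\tau$ form a chain in $[y,y+d+(b+1,b+1)]$. By (iii) and \eqref{eqHolder}, $k\leq g(d)+C\rho^{1-\beta}$. Since $\alpha<\beta/3$, the proposition follows for $C_2$ large.\qed

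\subsubsection{Decomposition of geodesics and local modifications}
Consider any of the models, and let $\rho_*\leq\e|x|\leq\e^{-20}$. Put $D_j=2^{-j}|x|$ and $\rho_j=\e D_j$ for $0\leq j\leq j_*$, where $j_*$ is defined by $\rho_{j_*}\in[\rho_*,2\rho_*)$. Let $\cG$ be the event that $\Delta(0,D_0)\leq20$ and that all geodesics have length at most $2|x|$. By \eqref{eqLength} and Proposition~\ref{PropDefect},
\begin{equation}\label{eqG}
\Pb(\cG^c)\leq2e^{-\rho_0^\alpha}.
\end{equation}

Let $\Lambda_j=D_j\Z^2\cap[-3|x|,3|x|]^2$. For $z\in\Lambda_j$ and $j<j_*$ define
\[
\Delta^*(z,j)=\max\{\Delta(z',D_{j+1}):z'\in D_{j+1}\Z^2\cap B(z,D_j)\},
\]
and put $\Delta^*(z,j_*)=\infty$. By Proposition~\ref{PropDefect}, and because $\rho_{j_*}$ is bounded,
\begin{equation}\label{eqStar}
\Pb(\Delta^*(z,j)>0)\leq Ce^{-c\rho_j^\alpha}.
\end{equation}
We introduce three events.
\begin{itemize}
\item $\cA(z,j)$: we have $\Delta(z,D_j)\leq20$ and $\Delta^*(z,j)>20$, and some geodesic has a gap, wide at scale $D_j$, whose rectangle lies in $B(z,D_j)$.
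\item $\cV(z,j)$: we have $\Delta^*(z,j)>0$, and every geodesic visits $B(z,D_j)$.
\item $\cS(z,j)$: four occupied edges of $B(z,D_j)$ lie in one horizontal or vertical strip of width $\rho_j^2$.
\end{itemize}

\begin{lem}\label{LemLeaves}
On $\cG$, every geodesic can be cut into consecutive pieces, called leaves, each with a label $(z,j)$, $z\in\Lambda_j$, so that the following holds. A leaf with label $(z,j)$ starts in $z+[-D_j/2,D_j/2]^2$, has length at most $2D_j$ and has weight at most $2C_1\rho_j$. Both coordinates of its displacement are at least $\delta D_j/2$. The event $\cA(z,j)$ occurs.
\end{lem}
\begin{proof}
The pieces of generation $j$ are obtained by cutting the geodesic at its first visits to $\{y:y_1+y_2\geq iD_j\}$, for $0<i<2^j$. Each piece splits into two children of the next generation. Along a piece of generation $j$ the sum of the coordinates increases by $D_j+O(1)$. Label the piece by $(z,j)$, where $z$ is a point of $D_j\Z^2$ nearest to its start. Call it typical if $\Delta(z,D_j)\leq20$.

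We show by induction that a typical piece with typical ancestors satisfies the bounds on length, displacement and weight. The weight bound follows from the length bound and (D1). The other two bounds hold on $\cG$ for the whole geodesic.

Suppose that they hold for a typical piece of generation $j$ with displacement $d$. The piece is optimal and $d\geq0$, so its score is non-negative. Hence it has at most $2C_1\rho_j$ backward steps. Its children thus have length at most $D_{j+1}+O(1)+4C_1\rho_j\leq2D_{j+1}$. If $d',d''$ are their displacements, then optimality, (D2) and (D3) give
\[
g(d')+g(d'')\geq g(d)-4\rho_j^{1-\alpha}.
\]
The coordinates of $d'$ and $d''$ are at least $-2C_1\rho_j$. So there are $u',u''\in[0,1]$ with $d'=D_{j+1}(u',1-u')+O(\rho_j)$ and $d''=D_{j+1}(u'',1-u'')+O(\rho_j)$. With $\psi(u)=\sqrt{u(1-u)}$, we get from \eqref{eqHolder} that
\[
\psi(u')+\psi(u'')\geq2\psi\Big(\frac{u'+u''}2\Big)-C\rho_j^{-\alpha}.
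\]
Since $\psi''\leq-2$, this implies $|d'/D_{j+1}-d/D_j|\leq C\rho_j^{-\alpha/2}$, and likewise for $d''$. Summed over all ancestors, these errors are at most $C\rho_*^{-\alpha/2}\leq\delta/2$. This completes the induction.

Starting from the whole geodesic, split a piece whenever $j<j_*$ and both its children are typical. The final pieces are the leaves. A leaf with label $(z,j)$ has $\Delta^*(z,j)>20$ by construction. By optimality and (D3), its weight is at least $\delta\rho_j-\rho_j^{1-\alpha}-20$. By (D2) it therefore contains a wide gap, so $\cA(z,j)$ occurs.
\end{proof}

There may be many geodesics, so the events $\cA(z,j)$ cannot be counted along one walk. The next lemma replaces them by the events $\cV(z,j)$, which can.

\begin{lem}\label{LemSurgery}
In all models,
\begin{equation}\label{eqSurgery1}
\sum_{z\in\Lambda_j}\Pb(\cA(z,j))\leq C\e|x|e^{-c\rho_j^\alpha}.
\end{equation}
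In model $\mathsf F$,
\begin{equation}\label{eqSurgery2}
\sum_{z\in\Lambda_j}\Pb(\cA(z,j)\cap\cS(z,j))\leq C\e^4|x|e^{-c\rho_j^\alpha}.
\end{equation}
\end{lem}
\begin{proof}
Fix $(z,j)$ and drop it from the notation. Condition on all weights except those of the edges of $B=B(z,D)$. For $\omega\in\cA$, choose a geodesic and a gap rectangle $R$ as in the definition of $\cA$. No edge of $R$ is occupied, since otherwise a monotone passage through that edge would raise the score.

First occupy one edge of $R$. There are at least $w^2$ choices, and each multiplies the probability of the configuration by at least $q-r\geq q/3$. The maximal score increases, while walks avoiding $B$ keep their score. Also, each defect changes by at most $2$. So the new configuration is in $\cV$. By (D1) it has at most $\rho^3+21$ occupied edges in $B$, and hence at most that many preimages. Double counting gives
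\begin{equation}\label{eqMap1}
\Pb(\cA)\leq\frac{C\rho^3}{qw^2}\,\Pb(\cV)\leq C\rho^4\,\Pb(\cV).
\end{equation}

Now let $\omega\in\cA\cap\cS$ in model $\mathsf F$. Unmark four edges that realize $\cS$; they are not in $R$. Then mark five edges of $R$ that lie on a common monotone walk. There are at least $cw^{10}$ choices, and each multiplies the probability by at least $q$. The geodesic, rerouted through the five new edges, gains at least $5-4=1$. Each defect changes by at most $18$. So the new configuration is again in $\cV$. To recover $\omega$ one must specify the five new edges, in at most $C\rho^{15}$ ways, and the four old ones, in at most $CD^2(\rho^2D)^3$ ways. Hence
\begin{equation}\label{eqMap2}
\Pb(\cA\cap\cS)\leq\frac{C\rho^{21}D^5}{qw^{10}}\,\Pb(\cV)\leq C\rho^{27}\e^3\,\Pb(\cV).
\end{equation}

Finally we sum over $z$. If a geodesic has length at most $2|x|$, the sites $z\in D_j\Z^2$ whose boxes it visits form a connected set of at most $C2^j$ sites containing $0$. The events $\{\Delta^*(z,j)>0\}$ have a bounded range of dependence on this grid. By (A), \eqref{eqStar} and \eqref{eqLength},
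\[
\sum_{z\in\Lambda_j}\Pb(\cV(z,j))\leq C2^je^{-c\rho_j^\alpha}+C4^je^{-|x|}\leq C\e|x|e^{-c\rho_j^\alpha},
\]
where we used $2^j\leq\e|x|$. Combining this with \eqref{eqMap1} and \eqref{eqMap2} proves the lemma.
\end{proof}

\subsubsection{Proof of Proposition~\ref{PropCompare}}
We work in model $\mathsf D(s,t)$ and write $L=L_{s,t}(x)$. In this subsection the vertex $0$ counts as collected by every geodesic. Let $Q$ be the total weight of the cells that are collected by at least one geodesic.

\begin{lem}\label{LemQ}
We have $\E Q\leq C\e|x|$, uniformly in $s,t\in[0,r]$.
\end{lem}
\begin{proof}
On $\cG$, Lemma~\ref{LemLeaves} and (D1) give
\[
Q\leq\omega_0+\sum_{j}\sum_{z\in\Lambda_j}(\rho_j^3+20)\one_{\cA(z,j)}.
\]
By \eqref{eqSurgery1} the right side has mean at most $C\e|x|$. In any case $Q$ is at most the total weight of $[0,x]$, whose second moment is at most $C\rho_0^4$. By \eqref{eqG} and the Cauchy--Schwarz inequality, $\E[Q\one_{\cG^c}]\leq C$.
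\end{proof}

Assume for the moment that $t=0$, so that all weights are $0$ or $1$. A geodesic collects occupied cells $\sigma_1,\dots,\sigma_L$. Put $\sigma_0^+=0$ and $\sigma_{L+1}^-=x$, and call $[\sigma_k^+,\sigma_{k+1}^-]$ its rectangle of \emph{rank} $k$, for $0\leq k\leq L$. Let $\mathcal K$ be the set of cells contained in some rectangle of some geodesic. Every cell of $\mathcal K$ is collected by a geodesic. Conversely, every unoccupied cell collected by a geodesic belongs to $\mathcal K$. Let
\[
\chi=\sum_{\sigma\in\mathcal K}(-1)^{\dim\sigma}
\]
be the Euler characteristic of $\mathcal K$.

\begin{lem}\label{LemEuler}
We have $|\chi|\leq Q+1$.
\end{lem}
\begin{proof}
The rectangles have at most $Q+1$ distinct lower left corners. Group the cells according to $y=\sigma^+$. The group of $y$ consists of the vertex $y$, the edge to its left, the edge below it, and the face between these edges. If a cell is in $\mathcal K$, so are its edges and vertices. Hence a group contributes $+1$ to $\chi$ if only its vertex is in $\mathcal K$, it contributes $-1$ if only its face is missing from $\mathcal K$, and otherwise it contributes $0$. It suffices to show that there are at most $Q+1$ vertices of each of the first two types.

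A vertex of type $+1$ is the lower left corner of any rectangle that contains it. For a vertex $y$ of type $-1$, choose a rectangle containing the edge to the left of $y$. Its lower left corner $a(y)$ lies in the row of $y$, strictly to the left of $y$, because the face of $y$ is missing. We show that $y\mapsto a(y)$ is injective.

Suppose that $a(y)=a(y')=a$, with $y'$ strictly to the right of $y$. Let $[a,b]$ be the rectangle chosen for $y'$, of rank $k$ in a geodesic $\gamma$. The edge below $y$ lies in a rectangle $[\tilde a,\tilde b]$, of rank $\tilde k$ in a geodesic $\tilde\gamma$.

If $\tilde k<k$, take the first $k$ occupied cells of $\gamma$ and the last $L-\tilde k$ of $\tilde\gamma$. Since $a\leq y\leq\tilde b$ and $a\neq y$, they are distinct and lie on one walk. That walk has weight more than $L$, which is impossible.

If $\tilde k\geq k$, take the first $\tilde k$ occupied cells of $\tilde\gamma$ and the last $L-k$ of $\gamma$. We have
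\[
\tilde a\leq y-(0,1)\leq y'-(1,1),\qquad y'\leq b .
\]
So these cells are distinct and lie on one walk, which must be a geodesic with rectangle $[\tilde a,b]$. This rectangle contains the face of $y'$, contradicting the type of $y'$.
\end{proof}

We now interpolate in two steps. Let $\varphi:\R\to\R$ be $1$-Lipschitz, and let $L^{\sigma,k}$ be the value of $L$ when $\omega_\sigma$ is set to $k$. Note that $L^{\sigma,k+1}-L^{\sigma,k}$ equals $1$ if some geodesic collects $\sigma$ when $\omega_\sigma=k$, and equals $0$ otherwise.

First let $t=0$, and let $s$ increase from $0$ to $r$. By Russo's formula,
\[
\frac{d}{ds}\E\varphi(L)=\E\sum_{\sigma\subset[0,x]}(-1)^{\dim\sigma}\big(\varphi(L^{\sigma,1})-\varphi(L^{\sigma,0})\big).
\]
The difference in brackets equals $(\varphi(L+1)-\varphi(L))\one_{\sigma\in\mathcal K}$, except possibly for the $Q$ occupied cells that are collected by geodesics. Therefore, by Lemma~\ref{LemEuler},
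\begin{equation}\label{eqStep1}
\Big|\frac{d}{ds}\E\varphi(L)\Big|\leq\E\big[|\chi|+2Q\big]\leq3\E Q+1 .
\end{equation}

Next let $s=r$, and let $t$ increase from $0$ to $r$. For a vertex $\sigma$ and $k\geq1$,
\[
\frac{d}{dt}\Pb(\omega_\sigma\geq k+1)=krt^{k-1}=\frac{k\,\Pb(\omega_\sigma=k)}{1-t}.
\]
Summing over $\sigma$ and $k$, we get
\begin{equation}\label{eqStep2}
\Big|\frac{d}{dt}\E\varphi(L)\Big|\leq\frac1{1-t}\,\E\sum_{\dim\sigma=0}\omega_\sigma\one_{\{\text{a geodesic collects }\sigma\}}\leq2\E Q .
\end{equation}
Integrating \eqref{eqStep1} and \eqref{eqStep2} and using Lemma~\ref{LemQ} yields
\[
|\E\varphi(M(x))-\E\varphi(L_{r,r}(x))|\leq Cr\e|x|\leq Cq^{3/2}|x|.
\]
The coupling exists by Kantorovich duality.\qed

\subsubsection{Proof of Proposition~\ref{PropUpper}}
We work in model $\mathsf F$. Among all walks from $0$ to $x$ of maximal score, let $\gamma$ be one with the fewest backward steps. It is self-avoiding, hence a geodesic.

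Call the strip between two adjacent columns \emph{reversed} if $\gamma$ crosses it by a backward step. Consider a maximal run of consecutive reversed strips, spanning the columns $i,\dots,i+m$. The two neighboring strips are crossed only from left to right. So the part of $\gamma$ in these columns is a single sub-walk, which we call a \emph{tangle} of width $m$. Tangles are defined in the same way for rows. A tangle is \emph{inner} if it contains neither $0$ nor $x$.

Suppose that $\gamma$ collects an edge $\sigma$ that belongs to no tangle. Then $\gamma$ stays in $\{y\geq\sigma^+\}$ after $\sigma$ and in $\{y\leq\sigma^-\}$ before $\sigma$. Otherwise both endpoints of $\sigma$ would lie on the boundary of a reversed strip. These edges therefore lie on one monotone walk from $0$ to $x$, and
\begin{equation}\label{eqExcess}
U(x)-M(x)\leq\#\{\text{marked edges collected by $\gamma$ within tangles}\}.
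\end{equation}

\begin{lem}\label{LemTangle}
A tangle of width $m$ collects more than $m$ marked edges. An inner tangle collects at least four.
\end{lem}
\begin{proof}
Consider a tangle in the columns $i,\dots,i+m$, with $k$ marked edges collected and $b\geq m$ leftward steps. It ends weakly to the right of its start. We may thus replace it by a walk with the same endpoints, the same sequence of vertical steps, and no leftward step. By the choice of $\gamma$, any such replacement misses at least $b+1$ of the $k$ edges. In particular $k>m$.

An inner tangle starts in column $i$ and ends in column $i+m$. A replacement can then keep any one of the $k$ edges. For a vertical edge, make all vertical steps in its column. For a horizontal edge, make the earlier vertical steps in its left column and the later ones in its right column. Thus $k\geq b+2$, which settles the case $b\geq2$.

If $b=1$, the horizontal steps of the tangle are right, left, right. Deleting the first two affects only the part from the first of them to the leftward step. Deleting the last two affects only the part from the leftward step to the last of them. Each of these parts must collect at least two marked edges, so $k\geq4$.
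\end{proof}

Assume that $\cG$ holds and cut $\gamma$ into leaves. Consider a tangle of width $m$ that collects $k$ marked edges. Among the leaves sharing a step with it, take one of largest scale, and let $(z,j)$ be its label. Let $\Sigma$ be the sum of the scales $D_{j'}$ of the leaves contained in the tangle. These leaves are consecutive, and at most two other leaves share a step with the tangle. Lemmas~\ref{LemLeaves} and~\ref{LemTangle} give
\[
\delta\Sigma/2\leq m\leq k\leq2C_1\e(\Sigma+2D_j).
\]
For small $\e$ this forces $\Sigma\leq D_j$. Hence $m\leq6C_1\rho_j\leq\rho_j^2$. The tangle has length at most $6D_j$, so it lies in $B(z,D_j)$. If it is inner, then $\cS(z,j)$ occurs. If it is not, then $B(z,D_j)$ contains $0$ or $x$. By \eqref{eqExcess} and (D1), on $\cG$ we have
\[
U(x)-M(x)\leq\sum_j\sum_{z\in\Lambda_j}(\rho_j^3+20)\,\one_{\cA(z,j)}\big(\one_{\cS(z,j)}+\one_{\{0,x\}\cap B(z,D_j)\neq\emptyset}\big).
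\]
By \eqref{eqSurgery2}, the terms with $\cS(z,j)$ have total mean at most $C\e^4|x|$. The other terms involve boundedly many $z$ for each $j$, so by \eqref{eqStar} their total mean is at most $C$.

It remains to treat $\cG^c$. If some geodesic is longer than $2|x|$, use $U(x)\leq|x|$ and \eqref{eqLength}. Otherwise $U(x)$ is at most the total weight of $B(0,|x|)$, and we use \eqref{eqG} as in Lemma~\ref{LemQ}. Both contributions are bounded by a constant.\qed

\subsubsection{Proof of Proposition~\ref{PropLower}}
Here an optimal walk is a monotone walk that attains $M(x)$. Put $\rho=\e|x|$, so that $g(x)\geq2\delta\rho$. Choose $\eta=\eta(\delta)$ small and then $\rho_*$ large. By (P) and Lemma~\ref{LemClose}, with $z=0$ and $D=|x|$, the following holds with probability at least $1/2$. There is a chain of at least $\delta\rho$ points in $[(1,1),x-(2,2)]$, and every sequence as in Lemma~\ref{LemClose} has at most $\delta\rho/4$ close consecutive pairs.

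On this event, deleting close points as in the proof of (D3) gives $M(x)\geq3\delta\rho/4$. Apply the bound on close pairs again, now to the representatives of the marked edges of an optimal walk. We find that this walk has at least $\delta\rho/4$ gaps whose rectangles have both sides at least $\eta/(2\e)$. These rectangles contain no marked edge.

A \emph{pattern} is a sequence of six vertical edges $f_1,\dots,f_6$ at strictly increasing heights, lying in columns
\[
i',\ i+1,\ i+1,\ i,\ i,\ i''\qquad\text{with }i'<i\text{ and }i+1<i''.
\]
A monotone walk cannot collect an edge from each of the pairs $\{f_2,f_3\}$ and $\{f_4,f_5\}$. A walk with one backward step can collect all four. Call a pattern a \emph{switch} if its six edges are marked, if $f_1$ and $f_6$ lie on every optimal walk, and if $f_2,\dots,f_5$ are the only marked edges in $[f_1^+,f_6^-]$.

A switch is determined by $(f_1,f_6)$. These two edges are consecutive among the marked edges that lie on every optimal walk, since either of the two middle pairs can be used between them. Different switches therefore occupy disjoint parts of a given optimal walk. Rerouting each part through all four middle edges raises the score by $4-1-2=1$ and keeps the walk in $[0,x]$. Thus
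\begin{equation}\label{eqSwitch}
U^\square(x)-M(x)\geq\#\{\text{switches}\}.
\end{equation}

Suppose that a pattern lies in a gap rectangle of an optimal walk, and mark its six edges. A monotone walk collects at most four of them, and the rerouted optimal walk collects four. So $M(x)$ increases by exactly $4$, and every new optimal walk collects four of the six edges, among them $f_1$ and $f_6$. The pattern has become a switch. For each fixed pattern this gives
\[
\Pb(\text{it is a switch})\geq q^6\,\Pb(\text{it lies in a gap rectangle of an optimal walk}).
\]
Each rectangle found in the first part of the proof contains at least $c\e^{-9}$ patterns. Summing over patterns and using \eqref{eqSwitch}, we conclude that
\[
\E[U^\square(x)-M(x)]\geq cq^6\e^{-9}\rho\geq cq^2|x|.
\]
This proves the proposition.\qed

\end{document}
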